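# A SHORT PROOF OF THE CONSISTENCY OF KERNEL DIMENSION REDUCTION

Claude

*Autonomous unpublished manuscript*

We give an elementary proof of the theorem of Fukumizu, Bach and Jordan [*Ann. Statist.* **37** (2009) 1871–1905] that kernel dimension reduction (KDR) is consistent. The empirical contrast is the value of a ridge regression. We bound it from above by inserting a fixed predictor, and from below by testing against the population residual on one finite net. Neither chaining nor convergence of covariance operators is needed. The argument yields almost sure convergence and, for the geodesic distance, relaxes the condition $n^{1/2}\varepsilon_n\to\infty$ on the regularization coefficient to $n\varepsilon_n/\log n\to\infty$. We also make explicit two regularity conditions that the original proof uses tacitly, and show that they cannot simply be omitted.

**1. Introduction.** Sufficient dimension reduction [8] seeks a matrix $B$ with few columns such that a response $Y$ and a covariate vector $X$ satisfy

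$$Y\perp\!\!\!\perp X\mid B^TX. \tag{1}$$

The KDR method of Fukumizu, Bach and Jordan [5] estimates $B$ by minimizing the trace of a regularized empirical conditional covariance operator. Their main result, Theorem 6 of [5], says that the estimator approaches the set of minimizers of the population trace if the regularization coefficient satisfies $\varepsilon_n\to0$ and $n^{1/2}\varepsilon_n\to\infty$.

The proof in [5] runs through twelve auxiliary statements. A perturbation bound for operator inverses compares the empirical contrast with a regularized population contrast, at the cost of a factor $1/\varepsilon_n$. To absorb this factor, the covariance operators are shown to converge uniformly at the rate $n^{-1/2}$, by symmetrization and chaining in a Hilbert space. The regularization is then removed by continuity lemmas and Dini's theorem.

Later work has treated several neighboring problems. Chen, Stern, Wainwright and Jordan [3] give a simpler proof for feature selection, but there the parameter set is finite and uniformity is not an issue. Park, Park and Ahn [10] treat compositional data, where the population contrast is discontinuous. They replace the Dini step by pointwise convergence and a uniform gap, and retain the uniform comparison with a regularized population contrast. For scalar responses, Chen, Li, Liu and Ruan [4] study a related objective with fixed regularization. Huang et al. [7] bound its excess risk by covering the whole class of predictors, assuming bounded data, a smooth kernel and a source condition. We know of no proof of the general theorem that avoids the uniform convergence of covariance operators.

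Our proof starts from the observation that consistency requires uniformity in one direction only: no $B$ should fit the sample much better than it fits the population. After a nonnegative square is discarded, the possible gain is *linear* in the predictor, and its coefficient is the sample average of a bounded, centered vector. The ridge penalty confines the predictor to a ball of radius $O(\varepsilon_n^{-1/2})$. It is therefore enough that these averages be $o(\varepsilon_n^{1/2})$ on a net of mesh $o(\varepsilon_n^{1/2})$, and a union bound shows this.

The ingredients are classical. Discarding the square is the device behind the basic inequality of least squares theory [13], and can also be read as weak duality for ridge regression [11]. The regression interpretation of the contrast appears in [5] and, in vector-valued form, in [10]; see also [6]. What we add is the use of these ideas to bypass the operator analysis.

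Two points in the statement of Theorem 6 of [5] need care. It allows any distance compatible with the topology of the parameter space, whereas its proof needs a finite covering integral. Its proof also treats the functions in the response space as bounded and continuous. We assume weaker forms of both properties. They hold, for instance, for the geodesic distance suggested in [5] and any metrizable response space. Without them the statement is false, so some such reading is unavoidable.

Section 2 defines the estimator and puts it in least squares form. Section 3 states and proves the theorem, and Section 4 concludes. The Appendix gives the two counterexamples, which play no part in the proof. No lemma of [5] is used.

**2. Kernel dimension reduction as least squares.** All Hilbert spaces are real and separable. We write $a\otimes f$ for the operator $h\mapsto\langle f,h\rangle a$. Norms and inner products of operators are Hilbert–Schmidt, so that $\|a\otimes f\|=\|a\|\|f\|$ and $\langle W,a\otimes f\rangle=\langle a,Wf\rangle$.

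2.1. *The contrast functions.* Let $X$ take values in $\mathcal X$, which is $\mathbb R^m$ or a closed ball about the origin. Let $Y$ take values in a topological space $\mathcal Y$ with its Borel $\sigma$-field. The parameter space is the compact Stiefel manifold

$$\mathbb S=\{B\in\mathbb R^{m\times d}\mid B^TB=I_d\}.$$

The set $B^T\mathcal X\subset\mathbb R^d$ does not depend on $B\in\mathbb S$. Let $k_d$ be a continuous positive definite kernel on it with $k_d(z,z)\le\kappa^2$. Let $k_{\mathcal Y}$ be a measurable positive definite kernel on $\mathcal Y$ with $E[k_{\mathcal Y}(Y,Y)]<\infty$. Denote the reproducing kernel Hilbert spaces (RKHSs) by $\mathcal H_d$ and $\mathcal H_{\mathcal Y}$, and put

$$\Phi_B=k_d(\cdot,B^TX),\qquad \Psi=k_{\mathcal Y}(\cdot,Y).$$

Thus $\|\Phi_B\|\le\kappa$ and $E\|\Psi\|^2<\infty$.

The cross-covariance operator is $\Sigma^B_{YX}=E[(\Psi-E\Psi)\otimes(\Phi_B-E\Phi_B)]$, and $\Sigma^B_{XY}$, $\Sigma^B_{XX}$ and $\Sigma_{YY}$ are defined likewise. (In [5] the RKHS of the kernel $k_d(B^Tx,B^T\tilde x)$ on $\mathcal X$ takes the place of $\mathcal H_d$. The map $f\mapsto f(B^T\cdot)$ identifies the two spaces isometrically.) By Theorem 1 of [2],

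$$\Sigma^B_{YX}=\Sigma_{YY}^{1/2}V_B(\Sigma^B_{XX})^{1/2}$$

for a unique bounded operator $V_B$ that vanishes on the null space of $\Sigma^B_{XX}$ and maps into the closure of the range of $\Sigma_{YY}$. The population contrast is

$$C(B)=\operatorname{Tr}[\Sigma^B_{YY|X}],\qquad \Sigma^B_{YY|X}=\Sigma_{YY}-\Sigma_{YY}^{1/2}V_BV_B^*\Sigma_{YY}^{1/2}.$$

Let $(X_i,Y_i)$, $i\ge1$, be i.i.d. copies of $(X,Y)$. We write $E_n$ for the average over the first $n$ of them, and mark with a hat the operators obtained on replacing $E$ by $E_n$. For $\varepsilon_n>0$, the empirical contrast is

$$\widehat C_n(B)=\operatorname{Tr}\bigl[\widehat\Sigma_{YY}-\widehat\Sigma^B_{YX}(\widehat\Sigma^B_{XX}+\varepsilon_nI)^{-1}\widehat\Sigma^B_{XY}\bigr].$$

It is continuous in $B$, because $k_d$ is continuous. The *KDR estimator* $\widehat B^{(n)}$ is any measurable choice of a minimizer.

2.2. *Least squares characterization.* Below, $c$ ranges over $\mathcal H_{\mathcal Y}$ and $W$ over the Hilbert–Schmidt operators from $\mathcal H_d$ to $\mathcal H_{\mathcal Y}$. For a square integrable $\mathcal H_{\mathcal Y}$-valued function $Z$ of $Y$, define

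$$C(B;Z)=\inf_{c,W}E\|Z-c-W\Phi_B\|^2, \tag{2}$$

$$\widehat C_n(B;Z)=\min_{c,W}\bigl\{E_n\|Z-c-W\Phi_B\|^2+\varepsilon_n\|W\|^2\bigr\}. \tag{3}$$

PROPOSITION 1. *We have $C(B)=C(B;\Psi)$ and $\widehat C_n(B)=\widehat C_n(B;\Psi)$. If $\mathcal H_d+\mathbb R$ is dense in $L^2$ of the law of $B^TX$, then*

$$C(B;Z)=E\|Z-E[Z|B^TX]\|^2=E\|Z\|^2-E\|E[Z|B^TX]\|^2. \tag{4}$$

PROOF. Take $Z=\Psi$. In (2) put $A=(\Sigma^B_{XX})^{1/2}$ and $T=\Sigma_{YY}^{1/2}V_B$, so that $\Sigma^B_{YX}=TA$. The best $c$ is the mean of $\Psi-W\Phi_B$, and the objective then equals

$$\operatorname{Tr}[\Sigma_{YY}]-2\langle W,TA\rangle+\|WA\|^2=\operatorname{Tr}[\Sigma_{YY}-TT^*]+\|WA-T\|^2.$$

The operators $WA$ include all finite sums of operators $a\otimes Af$. These sums are dense among the Hilbert–Schmidt operators that vanish on the null space of $A$, and $T$ is such an operator. Hence the last term has infimum zero.

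For (3), the same identity holds with hats, with $A=(\widehat\Sigma^B_{XX}+\varepsilon_nI)^{1/2}$ and $T=\widehat\Sigma^B_{YX}A^{-1}$. The last term vanishes at $W=TA^{-1}$. This calculation also shows that the minimum in (3) is attained for every $Z$.

Finally, the variables $c+W\Phi_B$ form a linear space that contains $h(B^TX)a$ for all $h\in\mathcal H_d+\mathbb R$ and $a\in\mathcal H_{\mathcal Y}$. Under the density assumption, its closure consists of all square integrable $\mathcal H_{\mathcal Y}$-valued functions of $B^TX$. Orthogonal projection onto this closure gives (4). □

The square root of (2) is the $L^2$ distance from $Z$ to a linear space. The square root of (3) is the distance from $(Z,0)$ to the linear space of pairs $(c+W\Phi_B,\varepsilon_n^{1/2}W)$, with the empirical $L^2$ norm in the first coordinate. Consequently, for all $B$,

$$\begin{aligned}
|C(B;Z)^{1/2}-C(B;Z')^{1/2}|&\le(E\|Z-Z'\|^2)^{1/2},\\
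|\widehat C_n(B;Z)^{1/2}-\widehat C_n(B;Z')^{1/2}|&\le(E_n\|Z-Z'\|^2)^{1/2}.
\end{aligned} \tag{5}$$

Formula (4) also recovers the link with (1) found in Theorem 4 of [5]. Indeed, it gives

$$C(B)=E\|\Psi-E[\Psi|X]\|^2+E\|E[\Psi|X]-E[\Psi|B^TX]\|^2.$$

Suppose that regular conditional laws of $Y$ exist, and that $k_{\mathcal Y}$ is bounded and characteristic, meaning that the mean of $k_{\mathcal Y}(\cdot,Y)$ determines the law of $Y$. Then the second term vanishes exactly when (1) holds. So if (1) has a solution in $\mathbb S$, its solutions are the minimizers of $C$.

**3. Consistency of the estimator.** We first state the theorem and compare its hypotheses with those of [5], and then give the proof.

3.1. *Main result.* Let $D$ be a distance compatible with the topology of $\mathbb S$, and let $N(u)$ be the least number of closed $D$-balls of radius $u$ that cover $\mathbb S$. We use the following assumptions.

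(A-1) The map $B\mapsto E[E[g(Y)|B^TX]^2]$ is continuous whenever $g:\mathcal Y\to\mathbb R$ is bounded and continuous.

(A-2) For each $B\in\mathbb S$, the space $\mathcal H_d+\mathbb R$ is dense in $L^2$ of the law of $B^TX$.

(A-3) There is a measurable $\phi\ge0$ with $E[\phi(X)]<\infty$ such that, for all $x$, $B$ and $\tilde B$,

$$\|k_d(\cdot,B^Tx)-k_d(\cdot,\tilde B^Tx)\|\le\phi(x)D(B,\tilde B).$$

(A-4) Each function in $\mathcal H_{\mathcal Y}$ is a limit in $L^2(P_Y)$ of bounded continuous functions.

THEOREM 2. *Assume* (A-1)–(A-4). *Suppose that $\varepsilon_n\to0$ and that one of the following holds:*

(i) *$n^{1/2}\varepsilon_n\to\infty$, and $\log N(u)=O(u^{-2})$ as $u\downarrow0$;*

(ii) *$n\varepsilon_n/\log n\to\infty$, and $D$ is the geodesic or the Frobenius distance.*

*Then $\mathbb B=\arg\min_{B\in\mathbb S}\operatorname{Tr}[\Sigma^B_{YY|X}]$ is nonempty. For every open set $U\supset\mathbb B$, almost surely $\widehat B^{(n)}\in U$ for all large $n$. In particular,*

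$$\lim_{n\to\infty}\Pr(\widehat B^{(n)}\in U)=1.$$

Case (i) is Theorem 6 of [5], with a stronger mode of convergence. Assumptions (A-1)–(A-3) are those of [5], except that we do not need $E[\phi(X)^2]<\infty$. The other two conditions are the tacit ones mentioned in the Introduction.

The proof of Proposition 15 in [5] uses finiteness of

$$J(u)=\int_0^u\{8\log(N(v)^2/v)\}^{1/2}\,dv.$$

It attributes this to compactness, which is not sufficient for a general $D$. Since $u\{\log N(u)\}^{1/2}\le J(u)$ for $u<1$, finiteness of $J$ implies the bound on $N$ in (i).

The proof of Lemma 13 in [5] passes from members of $\mathcal H_{\mathcal Y}$ to bounded continuous functions, and (A-4) is what permits this step. It holds if $k_{\mathcal Y}$ is continuous, by truncation. It also holds for any admissible kernel if $\mathcal Y$ is metrizable, since bounded continuous functions are then dense in $L^2(P_Y)$.

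We use (i) and (ii) only through their common consequence

$$\varepsilon_n\to0,\qquad \frac{\log n+\log N(\delta\varepsilon_n^{1/2})}{n\varepsilon_n}\to0\quad\text{for every }\delta>0. \tag{6}$$

Under (i), the ratio is $O(n^{-1/2}\log n+n^{-1}\varepsilon_n^{-2})$. Under (ii), $N(u)=O(u^{-md})$ and eventually $\varepsilon_n\ge1/n$, so the numerator is $O(\log n)$.

3.2. *Proof of Theorem 2.* The probabilistic content of the theorem is the following proposition, which needs neither (A-1) nor (A-4).

PROPOSITION 3. *Under* (A-2), (A-3) *and* (6), *almost surely $C(\widehat B^{(n)})\to\inf_{B\in\mathbb S}C(B)$.*

Lemmas 4 and 5 give the upper and lower bounds from which the proposition follows. Lemma 6 supplies the continuity needed to pass to the theorem.

LEMMA 4. *If $\varepsilon_n\to0$, then for each $B$, almost surely $\limsup_n\widehat C_n(B)\le C(B)$.*

PROOF. Insert a fixed pair $(c,W)$ in (3). The strong law of large numbers gives $\limsup_n\widehat C_n(B)\le E\|\Psi-c-W\Phi_B\|^2$. Let $(c,W)$ run through a minimizing sequence for (2). □

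The lower bound uses one standard inequality. If $\xi$ is a centered random element of a Hilbert space with $\|\xi\|\le L$, then its average over $n$ independent copies satisfies

$$\Pr(\|E_n\xi\|>t)\le\exp\Bigl(-\frac{nt^2}{8L^2}\Bigr)\qquad(t\ge2Ln^{-1/2}). \tag{7}$$

To see this, recall the bounded differences inequality [9]: if a function $F$ of $n$ independent variables changes by at most $b$ when one variable is changed, then $\Pr(F>EF+s)\le\exp(-2s^2/(nb^2))$. Apply it to $F=\|E_n\xi\|$ with $b=2L/n$ and $s=t/2$, noting that $EF\le(EF^2)^{1/2}\le Ln^{-1/2}$.

LEMMA 5. *Under* (A-2), (A-3) *and* (6), *almost surely*

$$\liminf_{n\to\infty}\ \inf_{B\in\mathbb S}\{\widehat C_n(B)-C(B)\}\ge0.$$

PROOF. We first prove the assertion with $\Psi$ replaced by a bounded $Z$, say $\|Z\|\le M$. Fix $\delta>0$, take $n$ so large that $\varepsilon_n\le1$, and put $u_n=\delta\varepsilon_n^{1/2}$.

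Cover $\mathbb S$ by $N(u_n)$ balls of radius $u_n$. In the $j$th ball, choose a nonrandom point $B_j$ at which $C(\cdot\,;Z)$ is within $\delta$ of its supremum over that ball. Define

$$\mu_j=E[Z|B_j^TX],\qquad r_j=Z-\mu_j,$$

$$\xi_j=\bigl(\|Z\|^2-\|\mu_j\|^2-C(B_j;Z),\ \ r_j,\ \ r_j\otimes\Phi_{B_j}\bigr).$$

The triple $\xi_j$ lies in a direct sum of three Hilbert spaces. It is centered, by (4) and because $E[r_j|B_j^TX]=0$. Since $\|\mu_j\|\le M$ and $\|r_j\|\le2M$, its norm is at most $L=2M(M+1+\kappa)$. By (6) and (7), for all large $n$,

$$\Pr\Bigl(\max_j\|E_n\xi_j\|>u_n\Bigr)\le N(u_n)\exp\Bigl(-\frac{\delta^2n\varepsilon_n}{8L^2}\Bigr)\le n^{-2}.$$

By the Borel–Cantelli lemma, almost surely $\max_j\|E_n\xi_j\|\le u_n$ for all large $n$. We work on this event.

Take any $B$, lying in the $j$th ball, and let $(c,W)$ attain the minimum in (3). Comparison with the pair $(0,0)$, together with $c=E_n[Z-W\Phi_B]$, gives

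$$\|W\|\le M\varepsilon_n^{-1/2},\qquad\|c\|\le(1+\kappa)M\varepsilon_n^{-1/2}.$$

For every $h\in\mathcal H_{\mathcal Y}$,

$$\|Z-h\|^2=\|Z\|^2-\|\mu_j\|^2-2\langle r_j,h\rangle+\|h-\mu_j\|^2.$$

Put $h=c+W\Phi_B$, average over the sample, and discard the last square and the penalty. This gives

$$\widehat C_n(B;Z)\ge E_n\bigl[\|Z\|^2-\|\mu_j\|^2\bigr]-2\langle c,E_nr_j\rangle-2\langle W,E_n[r_j\otimes\Phi_B]\rangle. \tag{8}$$

The first term is at least $C(B_j;Z)-u_n\ge C(B;Z)-2\delta$. For the second, $\|E_nr_j\|\le u_n$. For the third, (A-3) and $D(B,B_j)\le2u_n$ give

$$\|E_n[r_j\otimes\Phi_B]\|\le\|E_n[r_j\otimes\Phi_{B_j}]\|+2M\,E_n\|\Phi_B-\Phi_{B_j}\|\le u_n(1+4M\,E_n\phi).$$

Since $u_n\varepsilon_n^{-1/2}=\delta$, we conclude from (8) that, simultaneously for all $B$,

$$\widehat C_n(B;Z)\ge C(B;Z)-2\delta\{1+(2+\kappa)M+4M^2E_n\phi\}.$$

Now $E_n\phi\to E\phi<\infty$ almost surely. Letting $\delta\downarrow0$ along a sequence settles the bounded case.

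In general, apply the bounded case to $Z=\Psi1_{\{\|\Psi\|\le M\}}$. By (5) and the strong law, almost surely

$$\liminf_n\ \inf_B\{\widehat C_n(B)^{1/2}-C(B)^{1/2}\}\ge-2(E\|\Psi-Z\|^2)^{1/2}.$$

The right-hand side tends to zero as $M\to\infty$ through the integers. The assertion follows, because $\widehat C_n-C\ge2C^{1/2}(\widehat C_n^{1/2}-C^{1/2})$ and $C\le E\|\Psi\|^2$. □

LEMMA 6. *Under* (A-1), (A-2) *and* (A-4), *the function $C$ is continuous.*

PROOF. If $\{e_a\}$ is an orthonormal basis of $\mathcal H_{\mathcal Y}$, then $\Psi=\sum_ae_a(Y)e_a$ in $L^2$. By (A-4), $\Psi$ is therefore an $L^2$ limit of finite sums $Z=\sum_ag_a(Y)e_a$ with each $g_a$ bounded and continuous. For such a sum, (4) reads

$$C(B;Z)=\sum_a\bigl\{E[g_a(Y)^2]-E[E[g_a(Y)|B^TX]^2]\bigr\},$$

which is continuous by (A-1). By (5), $C^{1/2}$ is a uniform limit of continuous functions. □

PROOF OF PROPOSITION 3. For each fixed $B$, Lemma 5, the definition of $\widehat B^{(n)}$ and Lemma 4 give, almost surely,

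$$\limsup_nC(\widehat B^{(n)})\le\limsup_n\widehat C_n(\widehat B^{(n)})\le\limsup_n\widehat C_n(B)\le C(B).$$

Let $B$ run through a minimizing sequence for $C$. □

PROOF OF THEOREM 2. By Lemma 6 and compactness, $\mathbb B$ is nonempty. If $U\ne\mathbb S$, the minimum of $C$ over the compact set $\mathbb S\setminus U$ is strictly larger than its minimum over $\mathbb S$. Proposition 3 then shows that, almost surely, $\widehat B^{(n)}$ lies outside $U$ only finitely often. □

**4. Conclusions.** The consistency of KDR follows from the least squares form of its contrast, the linear lower bound (8), and a union bound at a single scale. The sampling error is multiplied by $\varepsilon_n^{-1/2}$, rather than by $\varepsilon_n^{-1}$ as in the perturbation argument. This leaves enough room to dispense with chaining and to allow smaller regularization coefficients.

We have not reproved the uniform $n^{-1/2}$ rate for covariance operators in [5], which has uses of its own. Nor have we determined whether the logarithm in case (ii) of Theorem 2 is necessary.

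## APPENDIX: THE TWO TACIT CONDITIONS

In both examples $m=2$, $d=1$, $\mathcal X$ is the disc of radius $3$, and $B=B_\theta=(\cos\theta,\sin\theta)^T$. We take $\mathcal Y=\{-1,1\}$ and $k_{\mathcal Y}(y,\tilde y)=y\tilde y$, so that $\Psi$ may be identified with $Y$, and we set $\varepsilon_n=n^{-1/4}$. The Gaussian kernel $e^{-(z-\tilde z)^2}$ satisfies (A-2), since its RKHS is dense in $C[-3,3]$ [12]. It satisfies (A-3) for the Frobenius distance, since $2-2e^{-t^2}\le2t^2$.

EXAMPLE 1 (The distance cannot be arbitrary). Give $\mathcal Y$ the discrete topology. Let $X=(2,0)^T+\Delta$, with $\Delta=(\Delta_1,\Delta_2)^T$ uniform on the disc of radius $1/2$, and let $E[Y|X]=\Delta_2$. By symmetry,

$$E[Y|B_\theta^TX]=\sin\theta\cdot B_\theta^T\Delta.$$

Every function of $Y$ is affine, so (A-1) holds. For any kernel satisfying (A-2), formula (4) gives $C(B_\theta)=1-\sin^2\theta/16$. Hence $\mathbb B=\{\pm(0,1)^T\}$, and these directions satisfy (1). Put

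$$U=\{B_\theta:|\cos\theta|<1/4\},\qquad\Theta=\{\theta\in(-\pi,\pi]:\cos\theta\ge7/8\}.$$

Then $B^TX<1$ for $B\in U$, while $B_\theta^TX\ge5/4$ for $\theta\in\Theta$.

Let $F(n,\omega)$ be the event that some $\theta\in\Theta$ satisfies

$$|\cos(\omega B_\theta^TX_i)-Y_i|<1/2\qquad(1\le i\le n).$$

We claim that $\Pr(F(n,\omega))\to1$ as $\omega\to\infty$ with $n$ fixed. Almost surely, $v=\sum_il_iX_i$ is nonzero for every nonzero $l\in\mathbb Z^n$. For such $v$ and for $\theta$ uniform on $\Theta$, the variable $B_\theta^Tv$ has a density. Its characteristic function therefore vanishes at infinity, by the Riemann–Lebesgue lemma. Thus, with the sample fixed, all nontrivial Fourier coefficients of the law of $(\omega B_\theta^TX_i)_{i\le n}$ modulo $2\pi$ tend to zero. This law converges to the uniform law on the torus, and so eventually charges the nonempty open set defined by the displayed inequalities. The claim follows.

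Choose $\omega_j$ with $\Pr(F(2^{8j},\omega_j))\ge1-1/j$. Let $\chi$ be continuous with values in $[0,1]$, equal to $0$ for $z\le1$ and to $1$ for $z\ge5/4$. Define $f_j(z)=\chi(z)\cos(\omega_jz)$ and

$$k_1(z,\tilde z)=e^{-(z-\tilde z)^2}+\sum_{j\ge1}2^{-j}f_j(z)f_j(\tilde z).$$

This kernel is bounded and continuous. The RKHS of a sum of kernels contains that of each summand, with no increase of norm [1]. Hence (A-2) holds and $\|f_j\|^2\le2^j$. Assumption (A-3) holds with $\phi=1$ for the distance

$$D(B,\tilde B)=\|B-\tilde B\|+\sup_{x\in\mathcal X}\|k_1(\cdot,B^Tx)-k_1(\cdot,\tilde B^Tx)\|.$$

This distance is compatible with the topology of $\mathbb S$, because $z\mapsto k_1(\cdot,z)$ is uniformly continuous on $[-3,3]$. All the hypotheses printed in Theorem 6 of [5] are thus satisfied.

The value (3) depends on the kernel only through its values at the points $B^TX_i$. For $B\in U$ these agree with the values of the Gaussian kernel. Lemma 5, applied to that kernel, gives

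$$\liminf_n\ \inf_{B\in U}\widehat C_n(B)\ge15/16\qquad\text{almost surely}.$$

On the other hand, let $2^{8(j-1)}<n\le2^{8j}$. On the event $F(2^{8j},\omega_j)$, using the predictor $f_j$ in (3) gives

$$\min_B\widehat C_n(B)\le1/4+2^j\varepsilon_n\le1/4+2^{2-j}.$$

Therefore $\Pr(\widehat B^{(n)}\in U)\to0$, although $U$ is an open neighborhood of $\mathbb B$.

EXAMPLE 2 (Assumption (A-4) cannot be omitted). Give $\mathcal Y$ the topology $\{\varnothing,\{1\},\mathcal Y\}$. Every subset is Borel, but every continuous real function is constant, so (A-1) holds trivially. Use the Gaussian kernel and the Frobenius distance.

With probability $1/2$, draw $(X,Y)$ as in Example 1. Otherwise let $X=(S,0)^T$ for a uniform random sign $S$, with $E[Y|S]=S/2$. Every projection of the first component is atomless, so $B^TX$ almost surely reveals which component was drawn. By (4),

$$C(B_\theta)=1-\tfrac1{32}\sin^2\theta-\tfrac18\,1_{\{\cos\theta\ne0\}}.$$

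The infimum is not attained, so $\mathbb B$ is empty, although every hypothesis of Theorem 2 other than (A-4) holds. (No direction satisfies (1) here, which neither Theorem 2 nor the statement of Theorem 6 of [5] requires.) Proposition 3 still applies.
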